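\documentclass[12pt]{article}
\usepackage{natbib}
\usepackage{amsmath,amssymb}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}

\newtheorem{example}{Example}
\newtheorem{crit}{Criterion}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newcommand{\HR}{\mathrm{HR}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}

\title{Sharp Criteria for the Individual Surrogate Paradox with Ordinal and Continuous Endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The individual surrogate paradox occurs when a treatment worsens the surrogate of few individuals but worsens the primary outcome of many. Ma, Yin, Liu and Geng bounded the harm rate sharply for a binary surrogate and a binary outcome, and left the continuous case open. We give the sharp lower and upper bounds for an arbitrary real-valued surrogate and outcome, for every admissible limit on the harm rate of the surrogate. They yield necessary and sufficient conditions for the observed data to exclude or to confirm the paradox. The bounds are indexed by cycles of thresholds. For ordinal endpoints, their terms correspond to simple cycles of a directed grid on a torus, and we prove that none of these terms can be omitted. For a binary outcome, the bounds have a short closed form. For a continuous surrogate, we also show that, apart from a boundary case, neither causal necessity nor strong surrogacy narrows them. Examples illustrate how much is lost by dichotomizing the surrogate.
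\end{abstract}

\textbf{keywords:} Coupling; Harm rate; Individual surrogate paradox; Partial identification; Surrogate endpoints.

\section{Introduction}

Trials often measure a surrogate endpoint because the primary outcome takes years to observe. A favorable effect on the surrogate can then be misleading. \citet{chen2007} showed that the average effects on the surrogate and on the outcome may have opposite signs, even when the surrogate has a positive effect on the outcome. \citet{ju2010} and \citet{vanderweele2013} studied related reversals and conditions that prevent them.

\citet{ma2017} raised the same concern for individuals. Suppose that the treatment worsens the surrogate in at most a proportion $c_1$ of the population. For what proportion can it worsen the outcome? When both endpoints are binary, they found sharp lower and upper bounds with four terms each, and turned them into criteria for the individual surrogate paradox. They noted that their linear program can be set up for more levels, but gave no general solution, and they listed continuous non-strong surrogates as an open problem. Many surrogates, including the glycated hemoglobin level in their application, are continuous.

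The difficulty is that two orders must be handled at once. If only the outcome matters, the sharp bounds are those of \citet{makarov1982} and \citet{ruschendorf1982}; see \citet{fan2010}, and \citet{lu2018} for ordinal outcomes. If neither order may be violated, the theorem of \citet{strassen1965} applies. \citet{cote2026} recently treated an order constraint placed on the outcome itself. To our knowledge, no explicit solution is available when the constraint concerns a second, non-binary endpoint.

In this paper, we solve the problem for all distributions of a real-valued surrogate and outcome. We characterize the pairs of limits on the two harm rates that are compatible with the data, and deduce both sharp bounds. For any numbers of levels, we determine exactly which terms a formula for the bounds must contain and which slopes in $c_1$ occur. We also show that causal necessity, which tightens the binary upper bound, typically adds nothing when the surrogate is continuous.

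The main step is to read the problem as a flow on a torus. We then use a known device from network theory, which builds a flow from path lengths in the dual graph. It is due to \citet{hassin1981} in the plane and was extended to surfaces by \citet{chambers2012}. We prove the version that we need.

Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:existing} reviews the existing bounds. Section \ref{sec:new} contains the new bounds and criteria. Section \ref{sec:num} gives numerical examples, and Section \ref{sec:disc} discusses what remains open. The proofs are in the Supplementary Materials.

\section{Preliminaries}\label{sec:prelim}

The treatment $T\in\{0,1\}$ is randomized. The surrogate $S$ and the outcome $Y$ are real-valued, and larger values are better. Write $S_t$ and $Y_{ts}$ for the potential outcomes, and put $Y_t=Y_{tS_t}$. The surrogate and the outcome may be confounded, and $T$ may act on $Y$ directly. The harm rates are
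\[
\HR(T\to S)=P(S_0>S_1),\qquad \HR(T\to Y)=P(Y_0>Y_1).
\]

\begin{defn}[\citealp{ma2017}]\label{def:paradox}
Suppose that (i) $\HR(T\to S)\le c_1$ and (ii) $P(Y_{ts}>Y_{ts'})\le c_2$ for all $s<s'$ and $t=0,1$. The individual surrogate paradox with threshold $\tilde c$ is the event that, in addition, $\HR(T\to Y)>\tilde c$.
\end{defn}

The thresholds used by \citet{ma2017} are $\tilde c=c_1+c_2$ and $\tilde c=c_1$. Our results apply to any threshold.

Let $P_t$ be the distribution of $(S,Y)$ given $T=t$, and let $\Delta=P_0-P_1$. By randomization, $P_t$ is the distribution of $(S_t,Y_t)$. A \emph{coupling} is a joint distribution $\pi$ of $(S_0,Y_0,S_1,Y_1)$ with marginals $P_0$ and $P_1$. We write
\[
a(\pi)=\pi(S_0>S_1),\qquad h(\pi)=\pi(Y_0>Y_1).
\]
Every model for the potential outcomes that fits the data gives a coupling. Conversely, any coupling becomes such a model if we set $Y_{ts}=Y_t$ for all $s$, and this model satisfies (ii) with $c_2=0$. Thus $c_2$ does not affect the bounds, as \citet{ma2017} found in the binary case. The possible values of $\HR(T\to Y)$ form the set $\{h(\pi):a(\pi)\le c_1\}$.

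Finally, for $s\in[-\infty,\infty]$, put
\[
g(s)=c_1-\Delta(S>s),\qquad c_*=\sup_s\Delta(S>s)\ge0 .
\]
Since $\Delta(S>s)\le a(\pi)$ for every coupling, (i) requires $c_1\ge c_*$, or equivalently $g\ge0$.

\section{Existing Bounds and Individual Surrogate Paradox}\label{sec:existing}

\subsection{Binary endpoints}

For $S,Y\in\{0,1\}$, Proposition 1 of \citet{ma2017} gives the sharp lower and upper bounds
\begin{equation}\label{eq:old}
\max\left(\begin{array}{c}
0\\ \Delta(Y=1)\\ \Delta(S=1,Y=1)-c_1\\ -\Delta(S=0,Y=0)-c_1
\end{array}\right),\quad
\min\left(\begin{array}{c}
P_0(Y=1)\\ P_1(Y=0)\\ c_1+P_{10|0}+P_{01|1}\\ 1+c_1-P_{01|0}-P_{10|1}
\end{array}\right),
\end{equation}
where $P_{ys|t}=P_t(Y=y,S=s)$. For a binary outcome and a general surrogate, one can apply \eqref{eq:old} to $\ind\{S>s\}$. The result is valid but can be far from sharp (Section \ref{sec:num}).

\subsection{Bounds from the outcome alone}

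For every threshold $y$,
\begin{equation}\label{eq:makarov}
\Delta(Y>y)\le \HR(T\to Y)\le P_0(Y>y)+P_1(Y<y).
\end{equation}
Optimizing over $y$ gives the Makarov bounds, which ignore the surrogate. An upper bound of this type need not be attained; \citet{zhang2024} discuss this point in detail. Baseline covariates can sharpen the bounds \citep{lu2018,kallus2022}, but the surrogate is measured after treatment and cannot be used as such a covariate.

\subsection{Bounds under further restrictions}

\citet{kim2014} studied treatment effect distributions under support restrictions. \citet{cote2026} solved the problem of bounding $P(X_1-X_0>k)$ when $X_1\ge X_0$, and constructed optimal couplings. In our notation, this is the case $c_1=0$, $S_t=X_t$, $Y_0=-X_0-k$ and $Y_1=-X_1$. \citet{qi2026} bounded the harm rate for a binary outcome in a different model, with complete mediation and independent stages. Their two endpoints have closed forms for at most three intermediate states.

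General methods are also available. Symbolic linear programming treats one table size at a time \citep{gabriel2024}, and Kantorovich duality expresses bounds as an optimization over pairs of functions \citep{ji2023}. These methods do not say which terms make up the bounds in general. For the average effect in an instrumental variable model, \citet{boushehrian2026} determined these terms and showed that each is needed. Proposition \ref{prop:minimal} below is a result of the same kind for the present problem.

\section{New Criteria for the Individual Surrogate Paradox}\label{sec:new}

The idea is to let the threshold $y$ in \eqref{eq:makarov} vary with the surrogate, and to allow several passes through the range of the surrogate.

\begin{defn}\label{def:cycle}
A \emph{cycle} $\gamma$ is a finite sequence $(s_1,y_1),\dots,(s_n,y_n)$ in $[-\infty,\infty]^2$, with $(s_{n+1},y_{n+1})=(s_1,y_1)$. Put
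\[
J_i=\begin{cases}\{x\in\R:s_i<x\le s_{i+1}\},& s_i\le s_{i+1},\\
\{x\in\R:x>s_i\text{ or }x\le s_{i+1}\},& s_i>s_{i+1},\end{cases}
\]
and let $p=p(\gamma)=\#\{i:y_i<y_{i+1}\}$ and $q=q(\gamma)=\#\{i:s_i>s_{i+1}\}$. The \emph{weight} of $\gamma$ is
\[
w(\gamma)=\sum_{i=1}^n\Delta(S\in J_i,\,Y>y_i)+\sum_{i:\,y_i<y_{i+1}}\Delta(S>s_{i+1}).
\]
\end{defn}

One may think of the range of $S$ as a circle, and of $J_1,\dots,J_n$ as consecutive arcs that go around it $q$ times. In particular, each real number lies in exactly $q$ of the sets $J_i$. The weight depends only on the observed distributions.

\begin{prop}\label{prop:main}
Let $P_0$ and $P_1$ be any distributions on $\R^2$, and let $c,d\in\R$. There is a coupling with $a(\pi)\le c$ and $h(\pi)\le d$ if and only if
\begin{equation}\label{eq:cycle}
w(\gamma)\le p(\gamma)\,c+q(\gamma)\,d\qquad\text{for every cycle }\gamma .
\end{equation}
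\end{prop}

Both sharp bounds follow from this characterization. In the next three formulas, $\gamma$ ranges over the cycles with $q\ge1$, and $\varepsilon>0$:
\begin{align}
L&=\sup_\gamma\frac1q\Big[\sum_i\Delta(S\in J_i,Y>y_i)-\sum_{i:\,y_i<y_{i+1}}g(s_{i+1})\Big],\label{eq:L}\\
U_\varepsilon&=\inf_\gamma\frac1q\Big[\sum_i\big\{P_0(S\in J_i,Y\ge y_i+\varepsilon)+P_1(S\in J_i,Y<y_i)\big\}\notag\\
&\hspace{7cm}+\sum_{i:\,y_i>y_{i+1}}g(s_{i+1})\Big],\label{eq:Ue}\\
\bar U&=\inf_\gamma\frac1q\Big[\sum_i\big\{P_0(S\in J_i,Y>y_i)+P_1(S\in J_i,Y<y_i)\big\}\notag\\
&\hspace{7cm}+\sum_{i:\,y_i>y_{i+1}}g(s_{i+1})\Big].\label{eq:Ubar}
\end{align}

\begin{prop}\label{prop:bounds}
Let $P_0$ and $P_1$ be any distributions on $\R^2$. Conditions (i) and (ii) are compatible with the data if and only if $c_1\ge c_*$. In that case, for every $c_2\ge0$, the following hold.
\begin{enumerate}
\item[(1)] The possible values of $\HR(T\to Y)$ form an interval with endpoints $L$ and $U=\lim_{\varepsilon\downarrow0}U_\varepsilon$. The value $L$ is always attained, and $U$ is attained if $Y$ takes finitely many values.
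\item[(2)] Suppose that there is a countable set $D$ such that, under $P_0$, the conditional distribution of $Y$ given $S$ almost surely has no atom outside $D$. Then $U=\bar U$.
\end{enumerate}
\end{prop}

The assumption in (2) holds if $S$ is discrete, if $Y$ is discrete, or if $P_0$ has a density. It cannot simply be dropped. If $Y=S$ is uniform on $(0,1)$ in both arms, then $U\le c_1$, whereas $\bar U=1$.

A cycle with constant $y_i$ gives \eqref{eq:makarov}. In general, the threshold may move for free in one direction, and each move in the other direction at the point $s$ costs $g(s)$. The sharpness of the bounds gives the following criterion.

\begin{crit}\label{crit:main}
Let $c_1\ge c_*$, and consider all models that fit the data and satisfy (i) and (ii).
(1) The paradox is absent in all of them if and only if $U\le\tilde c$.
(2) The paradox is present in all of them if and only if $L>\tilde c$.
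\end{crit}

When the outcome is binary, one pass through the range of $S$ is enough. Let $F_{y|t}(s)=P_t(S>s,Y=y)$, and put
\[
A=F_{1|0}-F_{1|1},\quad B=F_{0|0}-F_{0|1},\quad A'=F_{1|0}-F_{0|1},\quad B'=F_{0|0}-F_{1|1}.
\]
For functions $f_1,f_2$ on $[-\infty,\infty]$, define
\[
V(f_1,f_2)=\sup_{n\ge0}\ \sup_{u_1<v_1<\dots<u_n<v_n}\ \sum_{i=1}^n\{f_1(u_i)+f_2(v_i)-c_1\},
\]
where the empty sum is zero.

\begin{prop}\label{prop:binary}
If $Y\in\{0,1\}$, $S$ is arbitrary and $c_1\ge c_*$, then
\begin{align*}
L&=\max\{V(A,B),\ \Delta(Y=1)+V(B,A)\},\\
U&=\min\{P_0(Y=1)-V(A',B'),\ P_1(Y=0)-V(B',A')\}.
\end{align*}
If $S$ takes finitely many values, the $u_i$ and $v_i$ may be restricted to those values.
\end{prop}

For $S\in\{0,1\}$, the only non-empty choice is $(u_1,v_1)=(0,1)$, and we recover exactly the eight terms in \eqref{eq:old}.

We next ask whether a shorter formula exists for ordinal endpoints. Let $S\in\{1,\dots,K\}$ and $Y\in\{1,\dots,M\}$, with $K,M\ge2$. Let $G_{K,M}$ be the directed graph on $\{1,\dots,K\}\times\{1,\dots,M\}$ with horizontal edges $(i-1,j)\to(i,j)$ and vertical edges $(i,j)\to(i,j-1)$, where indices are taken modulo $K$ and $M$. The vertices of a closed walk in $G_{K,M}$ form a cycle in the sense of Definition \ref{def:cycle}. Call it \emph{simple} if no vertex is repeated. Let $\Gamma_{K,M}$ be the set of simple cycles with $q\ge1$, up to the choice of starting point.

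\begin{prop}\label{prop:minimal}
On the set of tables $P_0,P_1$ and limits $c_1\in[c_*,1]$, the following hold.
\begin{enumerate}
\item[(1)] $L=\max_{\gamma\in\Gamma_{K,M}}\{w(\gamma)-p(\gamma)c_1\}/q(\gamma)$.
\item[(2)] Each $\gamma\in\Gamma_{K,M}$ is the only maximizer on a non-empty open set of $(P_0,P_1,c_1)$. Every expression of $L$ as a maximum of finitely many affine functions therefore contains all these terms.
\item[(3)] The slopes of the terms in $c_1$ are exactly the numbers $-p/q$ with integers $p\ge0$ and $q\ge1$ such that $p/K+q/M\le1$.
\item[(4)] Relabel $Y$ by $1\mapsto1$ and $y\mapsto M+2-y$ for $y\ge2$ under control, and by $y\mapsto M+1-y$ under treatment. If $L'$ is the lower bound for the relabeled tables, then $U=P_0(Y>1)-L'$. Hence $U$ is a minimum of $|\Gamma_{K,M}|$ affine terms, all of which are needed.
\end{enumerate}
\end{prop}

For a binary outcome, each bound has exactly $2^K$ terms. The slopes $0$ and $\pm1$ in \eqref{eq:old} are special to small tables. For $K=M=3$, the slopes of $U$ are $0$, $1/2$, $1$ and $2$, and every non-negative rational slope occurs in large enough tables. Statement (3) reflects the known classification of circuits in a product of two directed cycles \citep{penn1983}.

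The criterion can be checked without listing the terms. As the proof of Proposition \ref{prop:main} shows, $L\le d$ means that a weighted version of $G_{K,M}$ has no cycle of positive weight. The Bellman--Ford algorithm decides this in $O(K^2M^2)$ operations, and (4) does the same for $U$.

To tighten \eqref{eq:old}, \citet{ma2017} relaxed the causal necessity condition of \citet{frangakis2002} to
\begin{equation}\label{eq:necessity}
P(S_0=S_1,\ Y_0\ne Y_1)\le c_3 .
\end{equation}
A more restrictive assumption is that $S$ is a strong surrogate \citep{lauritzen2004}, that is, $Y_{0s}=Y_{1s}$ for all $s$. It implies \eqref{eq:necessity} with $c_3=0$. For a continuous surrogate, even this assumption typically leaves the bounds unchanged.

\begin{prop}\label{prop:strong}
Suppose that $S$ has a continuous distribution function under $P_0$, that $c_1\ge c_*$, and that $P_0\{g(S)=0\}=0$. Then, for all $c_2,c_3\ge0$, the infimum and supremum of $\HR(T\to Y)$ remain $L$ and $U$ if we also impose \eqref{eq:necessity}, or require $S$ to be a strong surrogate. If $c_2>0$, we may further require that $s\mapsto Y_{ts}$ be continuous.
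\end{prop}

The condition on $g$ is automatic when $c_1>c_*$. When $c_1=0$, it says that the treatment shifts the distribution function of $S$ strictly at almost every control value. Example \ref{ex:necessity} shows that neither this condition nor continuity can be omitted.

\section{Numerical Illustration}\label{sec:num}

\begin{example}\label{ex:table}\rm
Consider a surrogate with three levels and a binary outcome, with the following joint probabilities.
\begin{center}
\begin{tabular}{|l|ccc|ccc|}
\hline
&\multicolumn{3}{c|}{$T=0$}&\multicolumn{3}{c|}{$T=1$}\\
&$S=1$&$S=2$&$S=3$&$S=1$&$S=2$&$S=3$\\ \hline
$Y=0$&0.30&0.10&0.15&0.13&0.26&0.04\\
$Y=1$&0.05&0.25&0.15&0.16&0.11&0.30\\ \hline
\end{tabular}
\end{center}
The treatment improves the distributions of both endpoints. We have $\Delta(Y=1)=-0.12$, $A(1)=-0.01$, $A(2)=-0.15$, $B(1)=-0.05$ and $B(2)=0.11$. The lower bound is zero under \eqref{eq:makarov}, and also under \eqref{eq:old} for either dichotomization of $S$. Proposition \ref{prop:binary} gives $L=\max(0,\,0.10-c_1)$, from $(u_1,v_1)=(1,2)$. With $\tilde c=c_1$, the paradox is thus confirmed whenever $c_1<0.05$.
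\end{example}

\begin{example}\label{ex:alternate}\rm
Let $K$ be even and let $S$ be uniform on $\{1,\dots,K\}$ in both arms. Let $Y$ indicate that $S$ is odd under control, and that $S$ is even under treatment. Then $B=-A$, and $A(s)$ is $0$ for even $s$ and $-1/K$ for odd $s$. Hence $L=\max(0,1-Kc_1)/2$, while no dichotomization gives more than $\max(0,1/K-c_1)$. The ratio $K/2$ is unbounded.

Now let $Y$ indicate that $S$ is odd in both arms. Then $U=\min(Kc_1,1)/2$, so the paradox is excluded at $c_1=0$. Every dichotomization gives an upper bound of at least $1/2-1/K$.
\end{example}

\begin{example}\label{ex:necessity}\rm
Let $S$ be uniform on $(0,1)$ and let $Y$ be an independent fair coin, in both arms. If $c_1=0$, then $g\equiv0$ and $S_0=S_1$. Here $U=1/2$, but causal necessity forces $\HR(T\to Y)=0$.

Next let $S$ be uniform on $\{1,\dots,K\}$ in both arms, with $Y=-S$ under control and $Y=1/2-S$ under treatment, and let $c_1=1/K$. The coupling with $S_0=S_1$ shows that $L=0$. Causal necessity forbids $S_0=S_1$, and $S_0<S_1$ implies $Y_0>Y_1$. It therefore forces $\HR(T\to Y)\ge1-1/K$. In contrast with the binary case, causal necessity can raise the lower bound.
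\end{example}

\section{Discussion}\label{sec:disc}

Under the conditions that define the individual surrogate paradox, Proposition \ref{prop:bounds} determines the sharp bounds for all real-valued endpoints and all admissible $c_1$ and $c_2$. For ordinal endpoints, Proposition \ref{prop:minimal} shows that the list of terms is the shortest possible.

Our treatment of the additional assumption \eqref{eq:necessity} is not complete. If $S$ has atoms, or if $g(S)=0$ with positive probability, then $L$ and $U$ remain valid under \eqref{eq:necessity} but need not be sharp, and we have no explicit formula for the sharp bounds. We have also worked with population distributions throughout. Confidence intervals for the bounds, and the use of several surrogates at once, need further study.

\newpage
\appendix
\section*{Supplementary Materials}

\subsection*{The proof of Proposition \ref{prop:main}}

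\emph{Step 1: necessity.} For a cycle $\gamma$ and real $x,z$, let
\[
\varphi(x,z)=\sum_i\ind\{x\in J_i\}\ind\{z>y_i\}+\sum_i\ind\{y_i<y_{i+1}\}\ind\{x>s_{i+1}\},
\]
so that $w(\gamma)=\int\varphi\,d\Delta$. We have
\begin{equation}\label{eq:arc}
\ind\{x\in J_i\}=\ind\{x>s_i\}-\ind\{x>s_{i+1}\}+\ind\{s_i>s_{i+1}\},
\end{equation}
and hence $\sum_i\ind\{x\in J_i\}=q$. For fixed $x$, the function $\varphi$ is therefore non-decreasing in $z$ and varies by at most $q$. Substituting \eqref{eq:arc} and shifting an index gives
\[
\varphi(x,z)=\sum_i\beta_i(z)\ind\{x>s_{i+1}\}+\sum_i\ind\{s_i>s_{i+1}\}\ind\{z>y_i\},
\]
where $\beta_i(z)=\ind\{z>y_{i+1}\}-\ind\{z>y_i\}+\ind\{y_i<y_{i+1}\}$. Here $\beta_i(z)\ge0$ and $\sum_i\beta_i(z)=p$. For fixed $z$, the function $\varphi$ is thus non-decreasing in $x$ and varies by at most $p$. Changing one coordinate at a time, we obtain
\[
\varphi(S_0,Y_0)-\varphi(S_1,Y_1)\le p\,\ind\{S_0>S_1\}+q\,\ind\{Y_0>Y_1\}.
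\]
Taking expectations under $\pi$ gives \eqref{eq:cycle}.

\medskip\noindent
\emph{Step 2: sufficiency for finitely many levels.} Let $S\in\{1,\dots,K\}$ and $Y\in\{1,\dots,M\}$, with $K,M\ge2$. We assume \eqref{eq:cycle} only for the simple cycles of $G_{K,M}$. Give the edges the weights
\begin{align*}
\omega\{(i-1,j)\to(i,j)\}&=\Delta(S=i,Y>j)-d\,\ind\{i=1\},\\
\omega\{(i,j)\to(i,j-1)\}&=\{\Delta(S>i)-c\}\,\ind\{j=1\}.
\end{align*}
Along a walk, the first coordinate decreases only on an edge $(K,j)\to(1,j)$, and the second increases only on an edge $(i,1)\to(i,M)$. It follows from Definition \ref{def:cycle} that a closed walk $\gamma$ has total edge weight $w(\gamma)-pc-qd$. Every closed walk decomposes into simple cycles, so none has positive total weight.

Let $H(i,j)$ be the largest total weight of a walk that ends at $(i,j)$, the empty walk included. This is finite, and along each edge $H$ increases by at least the weight of that edge. The slacks
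\begin{equation}\label{eq:slack}
\begin{aligned}
u(i,j)&=H(i,j)-H(i-1,j)-\Delta(S=i,Y>j)+d\,\ind\{i=1\},\\
r(i,j)&=H(i,j-1)-H(i,j)+\{c-\Delta(S>i)\}\ind\{j=1\}
\end{aligned}
\end{equation}
are therefore non-negative. We claim that, with indices modulo $K$ and $M$,
\begin{gather}
u(i,j)-u(i,j-1)+r(i,j)-r(i-1,j)=\Delta(S=i,Y=j),\label{eq:div}\\
\sum_j r(K,j)=c,\qquad \sum_i u(i,M)=d.\label{eq:wrap}
\end{gather}
In \eqref{eq:div}, the terms involving $H$, $c$ and $d$ cancel. For $j\ge2$, what remains is $\Delta(S=i,Y>j-1)-\Delta(S=i,Y>j)$. For $j=1$, it is $\Delta(S=i)-\Delta(S=i,Y>1)$, where for $i=1$ we use $\Delta(S>K)=0=\Delta(S>0)$. Both equal $\Delta(S=i,Y=j)$. The sums in \eqref{eq:wrap} telescope.

Now regard $r(i,j)$ as a flow from the cell $(i,j)$ to $(i+1,j)$, and $u(i,j)$ as a flow from $(i,j)$ to $(i,j+1)$. By \eqref{eq:div}, the net outflow from each cell is $\Delta$. The flow decomposition theorem \citep{ford1962} writes this flow as a sum of non-negative flows along directed paths and directed cycles, such that the paths starting at a cell have total mass $(P_0-P_1)_+$ and those ending there have total mass $(P_1-P_0)_+$. Pair the first cell of each path with its last cell, and pair the common mass $\min(P_0,P_1)$ with itself. This defines a coupling $\pi$.

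A path that ends at a lower value of $S$ than it starts from must use a step from $(K,j)$ to $(1,j)$ for some $j$. By \eqref{eq:wrap}, such paths have total mass at most $c$. Hence $a(\pi)\le c$, and in the same way $h(\pi)\le d$.

\medskip\noindent
\emph{Step 3: sufficiency in general.} Let $\rho_m(x)$ be the smallest multiple of $2^{-m}$ in $[-m,m]$ that is at least $x$, and let $\rho_m(x)=m+1$ if $x>m$. Apply $\rho_m$ to $S$ and $Y$ in both arms. A variable with finitely many values may be left unchanged. For each level $t\le m$, we have $\rho_m(x)>t$ if and only if $x>t$, and the top level corresponds to the threshold $\infty$. So each cycle in the graph of the rounded variables is a cycle for the original variables, with the same $p$, $q$ and $w$.

By Step 2, the rounded distributions have a coupling $\pi_m$ with $a(\pi_m)\le c$ and $h(\pi_m)\le d$. The marginals of $\pi_m$ converge weakly to $P_0$ and $P_1$. Thus $(\pi_m)$ is tight, and a subsequence converges weakly to a coupling $\pi$. The sets $\{S_0>S_1\}$ and $\{Y_0>Y_1\}$ are open, so the portmanteau theorem gives $a(\pi)\le c$ and $h(\pi)\le d$. \hfill$\square$

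\subsection*{The proof of Proposition \ref{prop:bounds}}

We saw in Section \ref{sec:prelim} that $c_1\ge c_*$ is necessary, so assume it. If $q=0$, all the $s_i$ are equal and $w(\gamma)=p\,\Delta(S>s_1)\le pc_1$. If $q\ge1$, inequality \eqref{eq:cycle} with $c=c_1$ says that $d\ge\{w(\gamma)-pc_1\}/q$. This ratio is the term of $\gamma$ in \eqref{eq:L}. It is at most $1$, because $g\ge0$ and $\sum_iP_0(S\in J_i)=q$. By Proposition \ref{prop:main}, a coupling with $a(\pi)\le c_1$ and $h(\pi)\le d$ exists exactly when $d\ge L$. So admissible couplings exist, and $L$ is the minimum of $h$ over them. They form a convex set and $h$ is affine, so the values of $h$ form an interval.

Apply this result to the outcomes $Z_0=\varepsilon-Y_0$ and $Z_1=-Y_1$, with thresholds $-y_i$. The event $Z_0>Z_1$ is the complement of $Y_0\ge Y_1+\varepsilon$. The term of a cycle in \eqref{eq:L} becomes
\[
\frac1q\Big[\sum_i\big\{P_0(S\in J_i,Y<y_i+\varepsilon)-P_1(S\in J_i,Y<y_i)\big\}-\sum_{i:\,y_i>y_{i+1}}g(s_{i+1})\Big].
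\]
Since $\sum_iP_0(S\in J_i)=q$, one minus this is the term in \eqref{eq:Ue}. Therefore
\[
U_\varepsilon=\max\{\pi(Y_0\ge Y_1+\varepsilon):a(\pi)\le c_1\}.
\]
As $\varepsilon\downarrow0$, these events increase to $\{Y_0>Y_1\}$. Exchanging the suprema over $\varepsilon$ and $\pi$ shows that $U_\varepsilon$ increases to the supremum of $h$. If $Y$ takes finitely many values, the events equal $\{Y_0>Y_1\}$ for small $\varepsilon$, and the supremum is attained. This proves (1).

For (2), a termwise comparison gives $U_\varepsilon\le\bar U$, so $U\le\bar U$. Conversely, fix $\eta>0$ and a finite set $F\subset D$ with $P_0(Y\in D\setminus F)<\eta$. Put
\[
m_\varepsilon(s)=\sup_y P_0(y<Y<y+\varepsilon,\ Y\notin F\mid S=s),\qquad N_\varepsilon=\bigcup_{b\in F}(b-\varepsilon,b).
\]
The supremum may be taken over rational $y$, so $m_\varepsilon$ is measurable. As $\varepsilon\downarrow0$, $m_\varepsilon(s)$ decreases to the largest conditional mass of a point outside $F$. Almost surely, this is at most $P_0(Y\in D\setminus F\mid S=s)$. We can thus choose $\varepsilon$, smaller than every gap between points of $F$, such that $\int m_\varepsilon(S)\,dP_0<\eta$ and $P_1(Y\in N_\varepsilon)<\eta$.

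Set $y'=b$ if $y\in(b-\varepsilon,b)$ for some $b\in F$, and $y'=y$ otherwise. The map $y\mapsto y'$ is non-decreasing, and
\begin{align*}
\{Y>y'\}&\subset\{Y\ge y+\varepsilon\}\cup\{y<Y<y+\varepsilon,\ Y\notin F\},\\
\{Y<y'\}&\subset\{Y<y\}\cup\{Y\in N_\varepsilon\}.
\end{align*}
Replace each $y_i$ in a cycle by $y_i'$. This leaves the $J_i$ and $q$ unchanged and creates no new index with $y_i>y_{i+1}$. Recall that $g\ge0$ and that the $J_i$ cover each point $q$ times. The term of the new cycle in \eqref{eq:Ubar} therefore exceeds the term of the old cycle in \eqref{eq:Ue} by at most $2\eta$. Hence $\bar U\le U_\varepsilon+2\eta\le U+2\eta$, and $\eta$ was arbitrary. \hfill$\square$

\subsection*{The proof of Proposition \ref{prop:binary}}

Take $n\ge1$ and $u_1<v_1<\dots<u_n<v_n$. Consider the cycles
\[
(u_1,0),(v_1,1),\dots,(u_n,0),(v_n,1)\quad\text{and}\quad(u_1,1),(v_1,0),\dots,(u_n,1),(v_n,0).
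\]
Both have $p=n$ and $q=1$. Using $\Delta(S>s)=A(s)+B(s)$ and \eqref{eq:arc}, we find that their weights are
\[
\sum_i\{A(u_i)+B(v_i)\}\quad\text{and}\quad\Delta(Y=1)+\sum_i\{B(u_i)+A(v_i)\}.
\]
The constant thresholds $y=1$ and $y=0$ give the values $0$ and $\Delta(Y=1)$, which correspond to $n=0$. So $L$ is at least the stated maximum.

For the reverse inequality, Steps 2 and 3 above show that only the simple cycles of the graphs $G_{K,2}$ for the rounded surrogate need be considered. If $S$ takes finitely many values, no rounding is needed. A simple cycle has $qK+2p\le2K$ edges. If $q=2$, then $p=0$, and the cycle would traverse one row twice. Hence every simple cycle with $q\ge1$ has $q=1$. It passes once through each column and changes row at most once there. The number of changes is even. Calling the columns where they occur $u_1<v_1<\dots<u_n<v_n$ and merging consecutive horizontal edges, we obtain one of the cycles above. This proves the formula for $L$. The row of each of the $K$ horizontal edges can be chosen freely, so $|\Gamma_{K,2}|=2^K$.

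Finally, $\ind\{Y_0>Y_1\}=Y_0-\ind\{Y_0>1-Y_1\}$. Thus $U$ is $P_0(Y=1)$ minus the lower bound obtained when $Y$ is replaced by $1-Y$ in the treated arm. This replaces $A$, $B$ and $\Delta(Y=1)$ by $A'$, $B'$ and $P_0(Y=1)-P_1(Y=0)$, and gives the formula for $U$. \hfill$\square$

\subsection*{The proof of Proposition \ref{prop:minimal}}

(1) Step 2 of the proof of Proposition \ref{prop:main} uses only simple cycles, and those with $q=0$ satisfy \eqref{eq:cycle} because $c_1\ge c_*$.

(2) View \eqref{eq:slack} as a linear map $(\Delta,c,d,H)\mapsto(u,r)$, where $\Delta$ is any array with sum zero and $H(1,1)=0$. Both the domain and the target have dimension $2KM$. Identities \eqref{eq:div} and \eqref{eq:wrap} hold on the whole domain. So $u=r=0$ implies that $\Delta=0$ and $c=d=0$, and then that $H=0$. The map is therefore a bijection, and the slacks of the edges can be prescribed freely. Along any closed walk $\gamma'$, they add up to $p(\gamma')c+q(\gamma')d-w(\gamma')$.

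Fix $\gamma\in\Gamma_{K,M}$. Prescribe slack $0$ on its edges and slack $\eta>0$ on all other edges. Every other simple cycle has an edge outside $\gamma$. Hence \eqref{eq:cycle} is an equality for $\gamma$ and is strict for every other simple cycle. The cycles formed by single columns give $c>\Delta(S>i)$ for all $i$, so $c>c_*$. For small $\eta$, we have $c<1$, and the tables $P_0=1/(KM)+\Delta/2$ and $P_1=1/(KM)-\Delta/2$ have positive entries. With $c_1=c$, the term of $\gamma$ equals $d$ and all other terms are smaller. By continuity, $\gamma$ is the only maximizer on a neighborhood of $(P_0,P_1,c_1)$.

If $L$ is a maximum of finitely many affine functions, then one of them agrees with the term of $\gamma$ on a subset of this neighborhood of positive measure. It then agrees with that term everywhere.

(3) A simple cycle has $qK$ horizontal and $pM$ vertical edges, and at most $KM$ edges in total. Hence $p/K+q/M\le1$. Conversely, let $p\ge0$ and $q\ge1$ satisfy this inequality. Start a walk at $(K,M)$ with a counter $\theta=0$. If $\theta<q/M$, take the horizontal edge and add $p/K$ to $\theta$. Otherwise take the vertical edge and subtract $q/M$. The counter stays in $[0,p/K+q/M)\subset[0,1)$, and at the vertex $(i,j)$ it is congruent to $pi/K+qj/M$ modulo $1$. It is therefore determined by the vertex.

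The first repetition of a vertex closes a simple cycle, with counts $p'$ and $q'$ say, along which the counter returns to its value. This gives $q'p=p'q$. If $q'$ were zero, $p'$ would be zero too, which is impossible. So the cycle is in $\Gamma_{K,M}$ and has slope $-p/q$.

(4) Let $Y_0'$ and $Y_1'$ be the relabeled outcomes. Then $Y_0'>Y_1'$ if and only if $1<Y_0\le Y_1$, so
\[
\ind\{Y_0>Y_1\}=\ind\{Y_0>1\}-\ind\{Y_0'>Y_1'\}.
\]
This gives $U=P_0(Y>1)-L'$. The relabeling permutes the entries of each table and preserves the distributions of $S$, so (1) and (2) carry over to $U$. \hfill$\square$

\subsection*{The proof of Proposition \ref{prop:strong}}

Let $\pi$ be a coupling with $a(\pi)\le c_1$, let $0<\varepsilon<1$, and put $E=\{S_0=S_1,Y_0\ne Y_1\}$. We first construct a coupling $\pi'$ with
\begin{equation}\label{eq:goal}
a(\pi')\le c_1,\qquad \pi'(E)=0,\qquad |h(\pi')-h(\pi)|\le2\varepsilon .
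\end{equation}

\noindent\emph{Step 1: splitting $E$.} Let $O$ be the open interval $(S_0,S_1)$ if $S_0\le S_1$, and the open set $(S_0,\infty)\cup(-\infty,S_1)$ if $S_0>S_1$. For $s\notin\{S_0,S_1\}$,
\begin{equation}\label{eq:O}
\ind\{s\in O\}=\ind\{S_0>S_1\}+\ind\{S_1>s\}-\ind\{S_0>s\}.
\end{equation}
If $a(\pi)=c_1$, then $\pi(s\in O)=g(s)$ for all but countably many $s$. This is positive for $P_0$-almost every value $s$ of $S$. Since $O$ is open, each such $s$ lies in an open interval $I$ with rational endpoints for which $\pi(I\subset O)>0$.

Up to a null set, we can therefore split $E$ into countably many Borel sets $E_1,E_2,\dots$ of probabilities $m_k>0$, with two properties. First, there is a rational $b_k$ such that either $Y_0<b_k<Y_1$ throughout $E_k$, or $Y_1<b_k<Y_0$ throughout $E_k$. Second, if $a(\pi)=c_1$, there is an interval $I_k$ with $\pi(I_k\subset O)>0$ such that $S_0\in I_k$ on $E_k$.

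\medskip\noindent
\emph{Step 2: shifting within $E_k$.} Since $S_0$ has no atoms, its quantile function $Q_k$ under the restriction of $\pi$ to $E_k$ is strictly increasing on $(0,m_k)$. Let $\lambda_{t,v}$ be the conditional distribution of $(S_t,Y_t)$ given $E_k$ and $S_0=Q_k(v)$. For $0<\varepsilon_k<m_k/2$, put
\[
\sigma_k=\int_0^{m_k-\varepsilon_k}\lambda_{0,v}\otimes\lambda_{1,v+\varepsilon_k}\,dv,\qquad
\tau_{k,0}=\int_{m_k-\varepsilon_k}^{m_k}\lambda_{0,v}\,dv,\qquad
\tau_{k,1}=\int_0^{\varepsilon_k}\lambda_{1,v}\,dv .
\]
Under $\sigma_k$ we have $S_0<S_1$, and $Y_0-Y_1$ has the same sign as on $E_k$. It remains to pair the leftover measures $\tau_{k,0}$ and $\tau_{k,1}$, each of mass $\varepsilon_k$.

If $a(\pi)<c_1$, take $\varepsilon_k\le2^{-k}\{c_1-a(\pi)\}$ and replace the restriction of $\pi$ to $E_k$ by $\sigma_k+\varepsilon_k^{-1}\tau_{k,0}\otimes\tau_{k,1}$. This preserves the marginals and $h$, leaves no mass on $E$, and increases $a$ by $\sum_k\varepsilon_k$. So \eqref{eq:goal} holds.

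If $a(\pi)=c_1$, take $\varepsilon_k\le2^{-k}\varepsilon\,\pi(I_k\subset O)$. Let $\kappa_k=\pi(\,\cdot\mid I_k\subset O)$, with marginals $\kappa_{k,0}$ and $\kappa_{k,1}$. The measure $\sum_k\varepsilon_k\kappa_k$ is at most $\pi$ and gives no mass to $E$. For each $k$, remove from $\pi$ both its restriction to $E_k$ and $\varepsilon_k\kappa_k$, and add
\[
\sigma_k+\kappa_{k,0}\otimes\tau_{k,1}+\tau_{k,0}\otimes\kappa_{k,1}.
\]
The marginals are preserved. Under $\kappa_k$, neither $S_0$ nor $S_1$ lies in $I_k$, whereas $S\in I_k$ under both $\tau_{k,0}$ and $\tau_{k,1}$. So the added measure gives no mass to $\{S_0=S_1\}$. For any $s\in I_k$, the mass it gives to $\{S_0>S_1\}$ is
\[
\varepsilon_k\{\kappa_k(S_0>s)+1-\kappa_k(S_1>s)\}=\varepsilon_k\,\kappa_k(S_0>S_1),
\]
by \eqref{eq:O}. This equals the mass removed from $\{S_0>S_1\}$, so $a$ is unchanged. The part $\sigma_k$ has the same harm status as $E_k$. The other removed and added parts each have mass $2\varepsilon_k$, so $h$ changes by at most $2\sum_k\varepsilon_k\le2\varepsilon$. Again \eqref{eq:goal} holds.

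\medskip\noindent
\emph{Step 3: a strong surrogate.} Draw $(S_0,Y_0,S_1,Y_1)$ from $\pi'$ and set
\[
Y_{0s}=Y_{1s}=Y_1+(Y_0-Y_1)\ind\{s=S_0\}.
\]
Since $\pi'(E)=0$, we have $Y_{tS_t}=Y_t$ almost surely, so this strong surrogate model fits the data. For fixed $s<s'$, we have $P(Y_{ts}>Y_{ts'})\le P(S_0\in\{s,s'\})=0$, so (ii) holds.

If $c_2>0$, then on $\{S_0\ne S_1\}$ replace the indicator by $(1-|s-S_0|/b)_+$, where $b=\min(b_0,|S_1-S_0|)$ and $b_0>0$ is a constant. The responses are now continuous in $s$, and still $Y_{tS_t}=Y_t$. Moreover,
\[
P(Y_{ts}>Y_{ts'})\le2\sup_xP(|S_0-x|<b_0).
\]
This is at most $c_2$ for small $b_0$, because a continuous distribution function is uniformly continuous.

Every admissible value $h(\pi)$ is thus a limit of harm rates of strong surrogate models that satisfy (i) and (ii). These models also satisfy \eqref{eq:necessity} for every $c_3\ge0$. The result now follows from Proposition \ref{prop:bounds}. \hfill$\square$

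\end{document}
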